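# Relativistic corrections to $J/\psi$ polarization in photo- and hadroproduction to all orders in $v$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the relativistic corrections to the spin density matrices of prompt $J/\psi$ photoproduction and hadroproduction in nonrelativistic QCD, at leading order in $\alpha_s$ and for any transverse momentum $p_T>0$. The polarized short-distance coefficients were known through $\mathcal O(v^2)$, and all-order results for these processes were limited to unpolarized color-octet yields at asymptotic $p_T$. We cover the ${}^3S_1^{[1,8]}$, ${}^1S_0^{[8]}$, and ${}^3P_J^{[1,8]}$ channels and $S$–$D$ mixing, for all operators generated by the relative momentum of the charm pair. Every partial-wave amplitude reduces to at most four logarithms with algebraic coefficients. We prove that the velocity expansion converges for $v^2<\min(1,s/4m_c^2-1)$. At large $p_T$, we obtain the polarization parameters in closed form. In particular, the ${}^3S_1^{[1]}$ channel has $\lambda_\phi=-\frac23v^2+\frac{16}{45}v^4-\dots$, independently of the scattering angle.

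## I. Introduction

The polarization of prompt $J/\psi$ mesons remains one of the most demanding tests of the factorization formalism of nonrelativistic QCD (NRQCD) [1]. In this formalism, a cross section is a sum of short-distance coefficients (SDCs) times long-distance matrix elements (LDMEs), ordered by powers of $\alpha_s$ and of the heavy-quark velocity $v$. The $\mathcal O(\alpha_s)$ corrections to the polarization have long been available [2], but a common description of all data is still under discussion [3,4]. Since $v^2\approx0.3$ for charmonium, the velocity expansion needs similar attention.

The $\mathcal O(v^2)$ corrections to the yields were calculated in Refs. [5–7]. He and Kniehl [8] extended them to the full spin density matrices of photoproduction and hadroproduction. They found shifts of about 0.2 in the polarization parameters, often largest at small $p_T$. A single correction of this size cannot tell whether the series converges.

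Beyond $\mathcal O(v^2)$, resummations exist for exclusive processes [9,10], and higher-order results exist for fragmentation functions [11,12]. Soft-gluon factorization [13] also keeps the relative momentum unexpanded. The work closest to ours is that of Li, Chen, Huang, and Ma [14], who resummed the unpolarized ${}^3S_1^{[8]}$, ${}^1S_0^{[8]}$, and ${}^3P_J^{[8]}$ yields for $p_T\gg m_c$. Their method does not reach finite $p_T$. Nor does it reach the ${}^3S_1^{[1]}$ channel, which falls as $p_T^{-8}$. To our knowledge, the polarized SDCs of the complete $2\to2$ subprocesses have not been calculated beyond $\mathcal O(v^2)$.

Here we obtain them to all orders. The unprojected tree amplitudes are known, see, e.g., Ref. [15]. Our contribution is to cast them in a form that allows the partial-wave projection to be done exactly. The $\mathcal O(v^2)$ SDCs of Ref. [8] are the first Taylor coefficients of the result, and the formulas of Ref. [14] are large-$p_T$ limits of its trace.

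Section II contains the derivation and the comparison with earlier work. Section III treats the convergence of the expansion and the large-$p_T$ polarization, and Sec. IV is a summary. The explicit amplitudes and color sums are in the Appendix.

## II. NRQCD factorization formula

We use the Cartesian spin density matrix $\rho^{ab}$ in the rest frame of the $c\bar c$ pair, with the $y$ axis normal to the production plane. The decay lepton, with direction $\hat l$, is distributed as $\rho^{ab}(\delta^{ab}-\hat l^a\hat l^b)$. The usual polarization parameters [16] are therefore

$$
\lambda_\theta=\frac{\rho^{xx}+\rho^{yy}-2\rho^{zz}}{\mathcal N},\quad
\lambda_\phi=\frac{\rho^{yy}-\rho^{xx}}{\mathcal N},\quad
\lambda_{\theta\phi}=-\frac{2\rho^{xz}}{\mathcal N},\quad
\mathcal N=\rho^{xx}+\rho^{yy}+2\rho^{zz}.\tag{1}
$$

The subprocesses are those of Ref. [8], with initial states $g\gamma$, $q\gamma$, $gg$, $qg$, and $q\bar q$. As there, the spin of the $J/\psi$ meson is identified with that of the pair, also in $\chi_{cJ}$ feed down.

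Let the charm momenta be $p=(E,\mathbf q)$ and $\bar p=(E,-\mathbf q)$, and define

$$
P=p+\bar p,\qquad v^2=\mathbf q^2/m_c^2,\qquad \boldsymbol\beta=\mathbf q/E,\qquad \mu=m_c/E=\sqrt{1-\beta^2}.
$$

For the Fock state $n$, let $\mathcal O_r^H(n)$ be the operator with $2r$ additional derivatives. It is normalized so that its free-pair matrix element is $|\mathbf q|^{2r}$ times that of $\mathcal O_0^H(n)$. Matching gives

$$
d\hat\sigma^{ab}=\sum_{n,r}F_r^{ab}(n)\frac{\langle\mathcal O_r^H(n)\rangle}{m_c^{2r}},\qquad
\sum_rF_r^{ab}(n)\,v^{2r}=\frac1{2s}\int d\mathrm{LIPS}\;\rho^{ab}(n;v^2).\tag{2}
$$

The expansion is taken at fixed $s$ and fixed partonic scattering angle $\theta^*$, with $P^2=4E^2$.

As in Refs. [9–12,14], free-pair matching fixes the sum of the SDCs of operators that differ only in how the derivatives are shared between the two bilinears. It does not fix the SDCs of operators with explicit gauge fields, which we do not consider. If one adopts $\langle\mathbf q^{2r}\rangle=\langle\mathbf q^2\rangle^r$ [17], the resummed cross section is the unexpanded function evaluated at $\langle v^2\rangle$. The SDCs themselves do not depend on this assumption.

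Up to a phase, we write the amplitude for a spin-triplet pair with polarization $\boldsymbol\epsilon$ as $g^3\boldsymbol\epsilon^*\!\cdot\mathbf M/m_c$, and that for a spin singlet as $g^3M/m_c$. Then

$$
\rho^{ab}=\frac{g^6}{N_{\rm in}N_nm_c^2E}\sum_{\text{hel., col.}}\mathcal A^a\mathcal A^{b*}.\tag{3}
$$

Here $N_{\rm in}$ counts the initial spins and colors. We have $N_n=18,\ 24,\ 8,\ 6(2J+1)$ for ${}^3S_1^{[1]}$, ${}^3S_1^{[8]}$, ${}^1S_0^{[8]}$, ${}^3P_J^{[1]}$. For the $J$-summed ${}^3P_J^{[8]}$ channel, normalized to $\langle\mathcal O({}^3P_0^{[8]})\rangle$, we have $N_n=8$. The $S$-, $P$-, and $D$-wave amplitudes are

$$
\mathcal A^a=\langle M^a\rangle,\qquad
\mathcal A^{ca}=\frac{3\langle\beta^cM^a\rangle}{E\beta^2},\qquad
\mathcal A^{cda}=\frac{15\langle(\beta^c\beta^d-\frac13\beta^2\delta^{cd})M^a\rangle}{2E^2\beta^4},\tag{4}
$$

where $\langle\cdots\rangle$ is the average over the direction of $\boldsymbol\beta$. The orbital indices $c,d$ are summed in Eq. (3), after projection on $J$ where required. The $S$–$D$ mixing term is the interference of the first amplitude with the $J=1$ part of the third.

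*Kinematics.* We now set $E=1$ and take all light partons incoming, with $k_i=x_i(1,\mathbf n_i)$ and $k_1+k_2+k_3=P$. The outgoing parton has $x_i<0$. The numbers $y_i=1-x_i$ are $s$, $t$, and $u$ in units of $P^2$, and they sum to one. We define

$$
\Delta=\sqrt{y_1y_2y_3},\qquad \hat{\mathbf y}=\frac{\mathbf k_1\times\mathbf k_2}{2\Delta},\qquad
\mathbf e_i=\hat{\mathbf y}\times\mathbf n_i+i\hat{\mathbf y},\qquad\bar{\mathbf e}_i=\mathbf e_i^*.\tag{5}
$$

We choose $\hat{\mathbf z}=\mathbf n_3$ and write $w=\boldsymbol\beta\cdot\bar{\mathbf e}_3=\beta_x-i\beta_y$, $\bar w=w^*$, and

$$
\zeta=\frac{y_1-y_2}{x_3},\qquad \kappa=k_1^x=\frac{2\Delta}{x_3},\qquad
\tau_1=\frac{\kappa}{1-\zeta}=\frac{\Delta}{y_2},\qquad \tau_2=-\frac{\kappa}{1+\zeta}=-\frac{\Delta}{y_1}.\tag{6}
$$

These obey $\kappa^2=y_3(1-\zeta^2)$, $\tau_1\tau_2=-y_3$, and $\tau_1-\tau_2=2y_3/\kappa$. The exchange $1\leftrightarrow2$ is always meant at fixed axes, so that it reverses the signs of $\Delta$, $\kappa$, and $\zeta$.

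The charm propagators involve $D_i=p\cdot k_i=x_id_i$ and $\bar D_i=\bar p\cdot k_i=x_i\bar d_i$, where $d_i=1-\boldsymbol\beta\cdot\mathbf n_i$ and $\bar d_i=1+\boldsymbol\beta\cdot\mathbf n_i$. In particular,

$$
D_1-\bar D_2=x_3(\beta_z-\zeta),\qquad D_1+\bar D_2=(1+y_3)(1-\zeta\beta_z)-2\kappa\beta_x.\tag{7}
$$

*Spin projection.* We use the second-order form of the Dirac equation [18]. With $\pi_\nu=i\partial_\nu+A_\nu$, the left-handed component obeys

$$
(\pi^2-m_c^2+\boldsymbol\sigma\cdot\boldsymbol{\mathcal F})\psi_L=0,\qquad
\boldsymbol{\mathcal F}=[\pi^0,\boldsymbol\pi]-i\boldsymbol\pi\times\boldsymbol\pi.\tag{8}
$$

For a plane wave, $\boldsymbol{\mathcal F}=k^0\boldsymbol\varepsilon-\mathbf k\varepsilon^0-i\mathbf k\times\boldsymbol\varepsilon$, which vanishes for positive helicity.

The left-handed block of the Dirac propagator is $m_c$ times the inverse of the operator in Eq. (8). The amplitude is thus $u_R^\dagger Kv_L/m_c$. Here $K$ is the sum of all chains of the vertices in Eq. (8), joined by scalar propagators $1/(2D_i)$ or $1/(2\bar D_i)$.

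Both $u_R$ and $v_L$ follow from Pauli spinors by applying $B=(1+\mu+\boldsymbol\sigma\cdot\boldsymbol\beta)/\sqrt{2(1+\mu)}$. This matrix satisfies

$$
B^2=1+\boldsymbol\sigma\cdot\boldsymbol\beta,\qquad
B\boldsymbol\sigma B=\boldsymbol\beta+\mu\boldsymbol\sigma+\frac{\boldsymbol\beta\,(\boldsymbol\sigma\cdot\boldsymbol\beta)}{1+\mu}.
$$

We drop the couplings, write $\sqrt2K=K_0+\boldsymbol\sigma\cdot\mathbf K$, and take the trace with $\boldsymbol\sigma\cdot\boldsymbol\epsilon^*/\sqrt2$ or $1/\sqrt2$. This gives

$$
\mathbf M=\boldsymbol\beta K_0+\mu\mathbf K+\frac{\boldsymbol\beta\,(\boldsymbol\beta\cdot\mathbf K)}{1+\mu},\qquad M=K_0+\boldsymbol\beta\cdot\mathbf K.\tag{9}
$$

*Three gauge bosons.* The amplitude is a sum over the orderings $(ijl)$, counted from the quark, with color factors $T^{a_i}T^{a_j}T^{a_l}$. Charge conjugation gives

$$
\mathbf M(lji;\boldsymbol\beta)=\mathbf M(ijl;-\boldsymbol\beta),\qquad M(lji;\boldsymbol\beta)=-M(ijl;-\boldsymbol\beta).
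$$

Reversing all helicities conjugates the amplitudes up to a phase. We therefore need only the configurations $(++-)$ and $(+++)$.

For $(++-)$, let boson 3 have negative helicity, and choose

$$
\sqrt2\,\varepsilon_i=(0,\bar{\mathbf e}_3)+\tau_i(1,\hat{\mathbf z}),\qquad\tau_3=0.\tag{10}
$$

Then $\varepsilon_i\cdot\varepsilon_j=\varepsilon_i\cdot k_3=0$, so all quartic vertices drop out. The recursion for the gluon currents [19] becomes

$$
(k_L+k_R)^2J=2\sum\left[(J_R\cdot k_L)J_L-(J_L\cdot k_R)J_R\right],\tag{11}
$$

where the sum runs over the splittings of an ordered set into $L$ and $R$. Its solution is

$$
\begin{gathered}
J_{12}=-\frac{(0,\bar{\mathbf e}_3)}{\kappa},\qquad J_{i3}=-J_{3i}=-\frac{\tau_i\varepsilon_i}{\sqrt2x_3},\\
J_{312}=\frac{y_3\tau_1J_{12}}{\sqrt2x_3},\qquad J_{123}=-\frac{y_3\tau_2J_{12}}{\sqrt2x_3},\qquad J_{132}=-J_{123}-J_{312}.
\end{gathered}\tag{12}
$$

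These currents do not couple to the spin. The commutator part of $\boldsymbol{\mathcal F}$ for the ordered pair $(\varepsilon_i,\varepsilon_j)$ is $(\tau_i-\tau_j)\bar{\mathbf e}_3$, and the derivative part for $J_{ij}$ is its negative. For a three-gluon current, the derivative part is $2\mathbf J$. It cancels against the commutators of its splittings, which either vanish or are multiples of the one for $(\varepsilon_1,\varepsilon_2)$.

Apart from a factor $-\sqrt2$ each, the vertex of boson 3 is $w-x_3\boldsymbol\sigma\cdot\bar{\mathbf e}_3$, with $w\to w-\kappa$ in the middle position. If boson 1 precedes boson 2, their vertices are

$$
w_1=w-\tau_1(1-\beta_z)=-\tau_1d_1-\boldsymbol\beta\cdot\mathbf e_1,\qquad
w_2=w+\tau_2(1+\beta_z)=\tau_2\bar d_2-\boldsymbol\beta\cdot\mathbf e_2.
$$

A composite current $J$ attaches to a line of momentum $p'$ through $2J\cdot p'$. Adding the four chains of each ordering and omitting a common sign, we find

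$$
\sqrt2K=(w-x_3\boldsymbol\sigma\cdot\bar{\mathbf e}_3)\Phi-\Psi,\tag{13}
$$

where, with $G=w_1w_2$,

$$
\begin{aligned}
\Phi(123)&=\frac1{\bar D_3}\left(\frac G{D_1}+\frac{2w}\kappa\right),&
\Psi(123)&=-\frac{\tau_2}{x_3}\left(\frac G{D_1}+\frac{2y_3w}\kappa\right),\\
\Phi(312)&=\frac1{D_3}\left(\frac G{\bar D_2}+\frac{2w}\kappa\right),&
\Psi(312)&=\frac{\tau_1}{x_3}\left(\frac G{\bar D_2}+\frac{2y_3w}\kappa\right),\\
\Phi(132)&=\frac G{D_1\bar D_2},&
\Psi(132)&=\kappa\Phi(132)-\Psi(123)-\Psi(312).
\end{aligned}\tag{14}
$$

Equation (9) then gives

$$
\mathbf M=\boldsymbol\beta(\eta w\Phi-\Psi)-\mu x_3\Phi\,\bar{\mathbf e}_3,\qquad M=y_3w\Phi-\Psi,\qquad\eta=\frac{\mu+y_3}{1+\mu}.\tag{15}
$$

Equation (7) and $w\bar w=\beta^2-\beta_z^2$ imply

$$
G+\frac{2wD_1}\kappa=\mu^2+\frac{\bar D_3w_1}{\tau_1},\qquad G+\frac{2w\bar D_2}\kappa=\mu^2-\frac{D_3w_2}{\tau_2}.\tag{16}
$$

These identities lead to the partial fractions

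$$
\begin{aligned}
\Phi(123)&=\frac{\mu^2}{D_1\bar D_3}+\frac{w_1}{\tau_1D_1},\qquad\Phi(312)=\frac{\mu^2}{D_3\bar D_2}-\frac{w_2}{\tau_2\bar D_2},\\
\Phi(132)&=\frac{\omega-2i\Delta\beta_y/y_3}{D_1\bar D_2}-\frac1{y_3}\left(\frac1{d_1}+\frac1{\bar d_2}\right)-\frac{w_1}{\tau_1D_1}+\frac{w_2}{\tau_2\bar D_2},
\end{aligned}\tag{17}
$$

with $\omega=\mu^2+2y_1y_2/y_3$. The last line follows from the first identity in Eq. (16), upon eliminating $\beta_x$ and $\beta_z$ from the numerator over $D_1\bar D_2$ by means of Eq. (7).

For $(+++)$, we use Eq. (4.1) of Ref. [15], see also Ref. [20]. For three gluons and in our normalization, it states that $\mathbf K=0$ and, up to a common phase,

$$
K_0(ijl)=\frac{\mu^2\,[i|\,p\!\!\!/\,P\!\!\!\!/\;|l]}{D_i\bar D_l\,\langle ij\rangle\langle jl\rangle}.\tag{18}
$$

Let $(ijl)$ be cyclic. For coplanar momenta, the ratio of spinor products equals

$$
i\beta_y+\frac{x_ix_l}{2\Delta}\left[\boldsymbol\beta\cdot(\mathbf n_i-\mathbf n_l)-1+\mathbf n_i\cdot\mathbf n_l\right].
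$$

Since $1-\mathbf n_i\cdot\mathbf n_l=2y_j/(x_ix_l)$ and $x_ix_l-y_j=y_iy_l$, we obtain

$$
K_0(ijl)=\mu^2\left[\frac{i\beta_y+\Delta/y_j}{D_i\bar D_l}-\frac1{2\Delta}\left(\frac1{d_i}+\frac1{\bar d_l}\right)\right].\tag{19}
$$

The ${}^3S_1$ projection of Eq. (19) is $\mathcal O(v^2)$. It thus first enters the $S$-wave cross sections at $\mathcal O(v^4)$.

*Light quarks.* Let partons 1 and 2 form the light-quark line, with color generators $t^a$. Let boson 3 have color $c$ and polarization $\varepsilon=(0,\mathbf e_3)/\sqrt2$. The color structures are

$$
C_+=\tfrac12t^a\otimes\{T^c,T^a\},\qquad C_-=\tfrac12t^a\otimes[T^c,T^a],\qquad C_0=\tfrac12\{t^a,t^c\}\otimes T^a.
$$

The light-quark current is null, orthogonal to $k_1$ and $k_2$, and normalized to $|j\cdot j^*|=8|y_3|$. For one helicity, and up to a phase, it is therefore

$$
j=\frac{y_3k_3-y_1k_1-y_2k_2-2i\Delta(0,\hat{\mathbf y})}{\sqrt{y_1y_2}}.\tag{20}
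$$

It generates the field $J=j/(4y_3)$, for which $\boldsymbol{\mathcal F}_J=\Delta x_2\bar{\mathbf e}_2/(y_3\sqrt{y_1y_2})$. The two orderings on the charm line are

$$
\begin{aligned}
K(3J)&=-\frac{\bar w(\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}_J-2J\cdot\bar p)}{\sqrt2D_3}+\varepsilon\cdot J+\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}_c,\\
K(J3)&=-\frac{\bar w(\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}_J+2J\cdot p)}{\sqrt2\bar D_3}+\varepsilon\cdot J-\boldsymbol\sigma\cdot\boldsymbol{\mathcal F}_c,
\end{aligned}\tag{21}
$$

where $\boldsymbol{\mathcal F}_c=-\boldsymbol\varepsilon J^0-i\boldsymbol\varepsilon\times\mathbf J$. Their sum and difference multiply $C_+$ and $C_-$. With $f=k_3(\varepsilon\cdot j)-\varepsilon(k_3\cdot j)$, these are

$$
K_+=-\frac{\kappa\,[x_2\bar w(\boldsymbol\sigma-\boldsymbol\beta)\cdot\bar{\mathbf e}_2+\mu^2y_2]}{y_3\sqrt{2y_1y_2}\,(1-\beta_z^2)},\qquad
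K_-=\beta_zK_++\frac{(\boldsymbol\sigma-\boldsymbol\beta)\cdot\mathbf f}{2x_3y_3}.\tag{22}
$$

In the remaining diagrams, a single gluon of momentum $P$ creates the pair. A source $\mathcal E$ of this gluon contributes $(\boldsymbol\sigma-\boldsymbol\beta)\cdot\boldsymbol{\mathcal E}/2$ to $K$. The three-gluon vertex provides the source $-C_-f/y_3$. Emission from the light line provides $C_0(\mathcal E_2-\mathcal E_1)-C_-(\mathcal E_1+\mathcal E_2)$, where

$$
\mathcal E_1=-\frac{\tau_1j}{\sqrt2x_3}+\frac f{2y_2},\qquad\mathcal E_2=-\frac{\tau_2j}{\sqrt2x_3}.\tag{23}
$$

The terms proportional to $j$ are the eikonal ones. For fixed helicities, the magnetic term occurs on one leg only, and current conservation identifies this leg as 1. Substitution gives

$$
\mathcal E_2-\mathcal E_1=\frac{\sqrt2\,x_2(0,\bar{\mathbf e}_2)}{\sqrt{y_1y_2}},\qquad
\frac f{x_3}-\mathcal E_1-\mathcal E_2=\zeta(\mathcal E_2-\mathcal E_1).
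$$

Collecting all terms and defining $\mathbf a=x_2[\bar{\mathbf e}_2-\boldsymbol\beta(\boldsymbol\beta\cdot\bar{\mathbf e}_2)/(1+\mu)]$, we arrive at

$$
\begin{aligned}
\mathbf M&=\frac\mu{\sqrt{y_1y_2}}\left[(C_0+\zeta C_-)\,\mathbf a-\frac\kappa{y_3}(C_++\beta_zC_-)\frac{\bar w\,\mathbf a+\mu y_2\boldsymbol\beta}{1-\beta_z^2}\right],\\
M&=-\frac{\mu^2\kappa y_2}{y_3\sqrt{y_1y_2}}\,\frac{C_++\beta_zC_-}{1-\beta_z^2}.
\end{aligned}\tag{24}
$$

The other light-quark helicity follows from $1\leftrightarrow2$ and $C_0\to-C_0$.

*Angular averages.* Every amplitude above is a sum of polynomials in $\boldsymbol\beta$ divided by at most two linear factors. For one factor, the Legendre expansion gives, for any harmonic homogeneous polynomial $Y_r$ of degree $r$,

$$
\left\langle\frac{Y_r(\boldsymbol\beta)}{d_i}\right\rangle=\ell_rY_r(\mathbf n_i),\qquad\ell_r=\beta^{r-1}Q_r(1/\beta).\tag{25}
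$$

Here $\ell_0=\operatorname{artanh}(\beta)/\beta$, $\ell_1=\ell_0-1$, and $(r+1)\ell_{r+1}=(2r+1)\ell_r-r\beta^2\ell_{r-1}$.

For two factors $d_i\bar d_l$, let $j$ be the third label. Let $X$ and $Y$ be the components of $\boldsymbol\beta$ along $\mathbf n_i-\mathbf n_l$ and $\mathbf n_i+\mathbf n_l$. Then

$$
d_i=1-c_jX-s_jY,\qquad \bar d_l=1-c_jX+s_jY,\qquad c_j^2=1-s_j^2=\frac{y_j}{x_ix_l}.
$$

Write $\langle\!\langle\varphi\rangle\!\rangle=\langle\varphi/(d_i\bar d_l)\rangle$. Terms odd in $Y$ or $\beta_y$ average to zero, and $\beta_y^2=\beta^2-X^2-Y^2$. For $\varphi$ even in $Y$, the sum and the difference of $1/d_i$ and $1/\bar d_l$ give

$$
c_j\langle\!\langle X\varphi\rangle\!\rangle=\langle\!\langle\varphi\rangle\!\rangle-\langle\varphi/d_i\rangle,\qquad
s_j\langle\!\langle Y^2\varphi\rangle\!\rangle=\langle Y\varphi/d_i\rangle.\tag{26}
$$

This recursion terminates at $I_j=\langle\!\langle1\rangle\!\rangle$. One Feynman parameter and $\langle(1-\boldsymbol\beta\cdot\mathbf m)^{-2}\rangle=1/(1-\beta^2\mathbf m^2)$ yield

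$$
I_j=\int_0^1\frac{d\chi}{1-\beta^2(c_j^2+s_j^2\chi^2)}
=\frac{1}{\beta s_j\sqrt{1-\beta^2c_j^2}}\operatorname{artanh}\frac{\beta s_j}{\sqrt{1-\beta^2c_j^2}}.\tag{27}
$$

This establishes our main result. **For every subprocess and every partial wave, the amplitude is, to all orders in $v$, a linear combination of $1$, $\ell_0$, $I_1$, $I_2$, and $I_3$ with algebraic coefficients.** The coefficients follow from Eqs. (15), (17), (19), and (24) by the finite reduction in Eqs. (25) and (26). The light-quark subprocesses need only $1$ and $\ell_0$. The Appendix tabulates all averages needed for $S$ and $P$ waves.

*Comparison with earlier work.* For the ${}^3S_1$ state with helicities $(++-)$, Eqs. (A3) and (A6) of the Appendix expand as

$$
\begin{aligned}
\boldsymbol{\mathcal A}_\Sigma&=-\frac{2y_3}{x_1x_2}\left\{\bar{\mathbf e}_3\left[1+\beta^2\left(\frac{y_3}{x_3}-\frac{2(1+y_3^2)}{3x_1x_2x_3}\right)\right]+\frac{\beta^2\kappa}6(\mathbf n_1-\mathbf n_2)\right\}+\mathcal O(\beta^4),\\
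\mathcal A_2^y&=\frac{iy_3}{x_1}\left[1+\beta^2\left(\frac1{3x_3}-\frac23-\frac2{3x_1x_3}\right)\right]+\mathcal O(\beta^4).
\end{aligned}\tag{28}
$$

In the notation of Ref. [8], $\rho^{yy}=-(A_1+\mathbf q^2B_1)$. Writing $\rho^{yy}=\rho_0(1+r_1v^2+\dots)$, we find at $s=16m_c^2$, $t=-4m_c^2$, $u=-8m_c^2$:

| Subprocess | $\rho_0/\pi^3$ | $r_1$ |
|---|---|---|
| $g\gamma\to{}^3S_1^{[1]}g$ | $11776\,\alpha\alpha_s^2/(19683\,m_c^3)$ | $-397/621$ |
| $gg\to{}^3S_1^{[8]}g$ | $6647\,\alpha_s^3/(1458\,m_c^3)$ | $-497944/179469$ |
| $q\bar q\to{}^3S_1^{[8]}g$ | $104\,\alpha_s^3/(81\,m_c^3)$ | $-21/26$ |
| $q\bar q\to{}^3P_J^{[8]}g$ | $50\,\alpha_s^3/(81\,m_c^5)$ | $19/450$ |

In each case, $r_1\rho_0$ equals $-m_c^2B_1$ from the Appendix of Ref. [8]. At the same point, the trace of the first density matrix has relative correction $-145v^2/621$, in agreement with Eq. (22) of Ref. [7]. For the third subprocess, we also recover $B_4=-4\pi^3\alpha_s^3/(729m_c^7)$ of Ref. [8], which tests the interference between the two $C_-$ terms in Eq. (24). Checks beyond $\mathcal O(v^2)$ follow in Sec. III.

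## III. Phenomenological results

We first show that the expansion in Eq. (2), with the polarization axis along any of the $\mathbf n_i$, converges for

$$
|v^2|<v_*^2=\min(1,\hat s-1),\qquad\hat s=\frac s{4m_c^2}.\tag{29}
$$

Put $\Omega=\hat s-1-v^2$ and $\xi=(1-\cos\theta^*)/2\in(0,1)$. The three $y_i$ are then

$$
y_s=\hat s\mu^2,\qquad y_t=-\xi\Omega\mu^2,\qquad y_u=-(1-\xi)\Omega\mu^2.
$$

In the disk (29), both $1+v^2$ and $\Omega$ have positive real parts. Hence $\mu$, $1+\mu$, $x_i$, $y_i$, and $\Delta$ are analytic and nonzero. For $0\le\chi\le1$, the quantity $h=1-\beta^2\chi^2=1-\chi^2+\chi^2/(1+v^2)$ also has a positive real part, so $\ell_0=\int_0^1d\chi/h$ is analytic.

The denominator in Eq. (27) equals $(\mu^2y_j+y_iy_lh)/(x_ix_l)$. For $j=t$, its numerator is $-\mu^4\Omega[\xi+(1-\xi)\hat sh]\neq0$, and the case $j=u$ is analogous. For $j=s$, it is $\mu^4[\hat s+\xi(1-\xi)\Omega^2h]$. With $z=v^2/v_*^2$, we have

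$$
|\arg\Omega|+|\arg h|\le|\arg(1-z)|+|\arg(1+z)|<\pi/2.
$$

Thus $\Omega^2h$ is never negative real, and this numerator does not vanish either. The inverse powers of $\beta^2$ in Eq. (4) are removable, so all amplitudes are analytic in the disk, which proves the claim.

For $s<8m_c^2$, the bound is sharp in the ${}^3S_1^{[1]}$ channel. Let parton 3 be the outgoing one, so that $x_3\to0$ and $x_{1,2}\to1$ as $v^2\to\hat s-1$. By Eq. (A4), the normal component of the $(+++)$ amplitude is $i\mu^2\sum_jx_jZ_j/(x_1x_2x_3)$, where the $Z_j$ are bounded above and away from zero. Hence $\rho^{yy}$ diverges at least as $\Omega^{-2}$, while the phase space supplies only one power of $\Omega$.

In leading-order kinematics, $p_T\le(s-4m_c^2)/(2\sqrt s)$. Therefore, **for $p_T\ge m_c/\sqrt2\approx1.1$ GeV, the partonic series converges for all $v^2<1$.** The large corrections found in Ref. [8] at $p_T$ of a few GeV thus do not signal a divergent series.

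We now turn to large $p_T$. Let $y_i=\mathcal O(\Lambda)$, with $\Lambda\to\infty$ at fixed $\theta^*$. Then $\kappa$ and $\tau_{1,2}$ are $\mathcal O(\Lambda^{1/2})$, and all $\mathbf n_i$ approach the helicity axis. The expansions below are uniform in the direction of $\boldsymbol\beta$, because $d_i,\bar d_i\ge1-\beta>0$. We denote by $R(n)$ the ratio of the yield to its value at $v=0$.

The ${}^3S_1^{[1]}$ channel involves the sum of the three orderings in Eq. (14). By Eq. (7),

$$
\sum\Phi=\frac{2(1-\zeta\beta_z-\kappa\beta_x)\Phi(132)+4w/\kappa}{x_3(1-\beta_z^2)},\qquad\sum\Psi=\kappa\Phi(132).\tag{30}
$$

Using $G=w^2-2y_3w(1-\zeta\beta_z)/\kappa+y_3(1-\beta_z^2)$, we find

$$
\Phi(132)=\frac4{\kappa^2}\left[1+\frac{2\bar w(1-\zeta\beta_z)}{\kappa(1-\beta_z^2)}+\mathcal O(\Lambda^{-1})\right].\tag{31}
$$

The leading terms of $\sum\mathbf M$ are odd in $\boldsymbol\beta$ and drop out of the $S$ wave. What remains is

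$$
\boldsymbol{\mathcal A}_\Sigma\to-\frac8{\kappa^2}\left\langle\left(\frac{\boldsymbol\beta w}{1+\mu}+\mu\bar{\mathbf e}_3\right)\frac{\mu^2-\bar w^2}{(1-\beta_z^2)^2}+\frac{\boldsymbol\beta\bar w}{1-\beta_z^2}\right\rangle
=-\frac{2y_3^2}{\Delta^2}\left(F_\parallel\hat{\mathbf x}-iF_\perp\hat{\mathbf y}\right).\tag{32}
$$

The azimuthal average is immediate. The polar one requires only $\langle(1-\beta_z^2)^{-1}\rangle=\ell_0$ and $\langle(1-\beta_z^2)^{-2}\rangle=(\ell_0+\mu^{-2})/2$, and gives

$$
F_\parallel=\frac{\mu(1+\mu\ell_0)}{1+\mu},\qquad F_\perp=\frac{\mu^2[1+\mu(2+\mu)\ell_0]}{2(1+\mu)}.\tag{33}
$$

The same limit follows from the integrated expression (A3), which checks that formula beyond $\mathcal O(v^2)$. The $(+++)$ amplitude is $\mathcal O(\Lambda^{-2})$ and can be neglected. In the helicity frame, for both photoproduction and hadroproduction, we obtain $\lambda_\theta=1$, $\lambda_{\theta\phi}=0$, and

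$$
\begin{aligned}
\lambda_\phi({}^3S_1^{[1]})&=\frac{F_\perp^2-F_\parallel^2}{F_\perp^2+F_\parallel^2}=-\frac23v^2+\frac{16}{45}v^4-\frac{31}{210}v^6+\dots,\\
R({}^3S_1^{[1]})&=\frac{F_\parallel^2+F_\perp^2}{2\mu^3}=1+\frac16v^2+\frac7{72}v^4+\dots.
\end{aligned}\tag{34}
$$

The first formula explains the constant negative value of $\lambda_\phi$ observed numerically in Ref. [8]. The coefficient $1/6$ agrees with Ref. [5].

For the other channels, Eqs. (14) and (17) give

$$
\Phi(123)=\frac1{y_1}+\frac{\bar w}{\tau_1y_1(1-\beta_z)}+\mathcal O(\Lambda^{-2}),\qquad
\Psi(123)=\frac{y_3w}{y_1}+\frac{\Delta(1+\beta_z)}{y_1^2}+\mathcal O(\Lambda^{-1}).
$$

Together with Eq. (31), $1\leftrightarrow2$, and charge conjugation, this fixes all orderings. For a cyclic ordering with middle label $j$, the parts even and odd in $\boldsymbol\beta$ are

$$
\begin{gathered}
\mathbf M_{\rm even}\to\frac{\mu y_3y_j}{y_1y_2}\left(\bar{\mathbf e}_3-\frac{\boldsymbol\beta w}{1+\mu}\right),\qquad
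M_{\rm even}\to-\frac{y_3^2y_j^2}{\Delta^3}\frac{\mu^2}{1-\beta_z^2},\\
\mathbf M_{\rm odd}\to\frac{y_3^2y_j^2}{\Delta^3}\,\mathbf N,\qquad
\mathbf N=\frac\mu{1-\beta_z^2}\left[\bar w\,\bar{\mathbf e}_3-\boldsymbol\beta\left(\mu+\frac{w\bar w}{1+\mu}\right)\right].
\end{gathered}\tag{35}
$$

The $(+++)$ amplitudes are $\mathcal O(\Lambda^{-3/2})$ and again negligible. Equation (24) tends to the same three functions of $\boldsymbol\beta$, so what follows holds for every subprocess.

The first line of Eq. (35) gives a transversely polarized ${}^3S_1^{[8]}$ pair, with

$$
R({}^3S_1^{[8]})=\frac{\mu^3(2+\mu)^2}9,\qquad R({}^1S_0^{[8]})=\mu^3\ell_0^2.
$$

These are exactly Eqs. (4.9) and (4.18) of Ref. [14]. For the $P$ waves, Eq. (A1) gives

$$
\frac3{\beta^2}\langle\beta^cN^a\rangle=\mu\left(\tfrac12P_+e_3^c\bar e_3^a-\tfrac12P_-\bar e_3^ce_3^a-P_0\hat z^c\hat z^a\right),\tag{36}
$$

where, with $\nu_0=(1-\mu^2\ell_0)/2$,

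$$
P_0=\frac{1+3\mu\ell_1/\beta^2}{1+\mu},\qquad P_-=\frac{1+3\mu\nu_0/\beta^2}{1+\mu},\qquad P_+=\frac{6\nu_0}{\beta^2}-P_-.\tag{37}
$$

It follows that $\lambda_\phi=\lambda_{\theta\phi}=0$ and

$$
\lambda_\theta({}^3P_J^{[8]})=\frac{P_+^2+P_-^2-2P_0^2}{P_+^2+P_-^2+2P_0^2}=-\frac1{10}v^2+\frac{107}{1400}v^4+\dots.\tag{38}
$$

The trace gives

$$
R({}^3P_J^{[8]})=\frac{\mu^3}3(P_+^2+P_-^2+P_0^2)=1-\frac{31}{30}v^2+\frac{4111}{4200}v^4-\frac{4631}{5040}v^6+\dots,
$$

in agreement with all the terms printed in Eq. (4.34) of Ref. [14].

The tensor (36) has $J_z=0$. The $J/\psi$ mesons from the ${}^3P_1^{[1]}$ and ${}^3P_2^{[1]}$ channels therefore keep the asymptotic values $\lambda_\theta=1$ and $\lambda_\theta=-3/5$ to all orders in $v$. Only the yields change:

$$
\begin{gathered}
R({}^3P_0^{[1]})=\mu^3(P_0+P_--P_+)^2,\qquad R({}^3P_1^{[1]})=\tfrac14\mu^3(P_++P_-)^2,\\
R({}^3P_2^{[1]})=\tfrac14\mu^3(2P_0+P_+-P_-)^2.
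\end{gathered}\tag{39}
$$

The function $R({}^3P_1^{[1]})$ coincides with the axial-vector part of the octet result in Ref. [14].

None of these limits depends on $\theta^*$ or on the subprocess, so they are unaffected by the parton densities. At $v^2=0.3$, the closed forms and their Taylor truncations take the following values:

| | $v=0$ | through $v^2$ | through $v^4$ | all orders |
|---|---|---|---|---|
| $\lambda_\phi({}^3S_1^{[1]})$ | 0 | $-0.200$ | $-0.168$ | $-0.172$ |
| $\lambda_\theta({}^3P_J^{[8]})$ | 0 | $-0.030$ | $-0.023$ | $-0.024$ |
| $R({}^3S_1^{[1]})$ | 1 | 1.050 | 1.059 | 1.056 |
| $R({}^3P_0^{[1]})$ | 1 | 0.610 | 0.735 | 0.706 |
| $R({}^3P_1^{[1]})$ | 1 | 0.670 | 0.768 | 0.746 |
| $R({}^3P_2^{[1]})$ | 1 | 0.790 | 0.830 | 0.824 |

Except for $R({}^3S_1^{[1]})$, the $\mathcal O(v^2)$ term overestimates the full relativistic shift, by 16% to 33%.

## IV. Summary

We extended the polarized SDCs of prompt $J/\psi$ photoproduction and hadroproduction from $\mathcal O(v^2)$ [8] to all orders in $v$, for arbitrary $p_T>0$. All partial waves of all subprocesses reduce to the functions $\ell_0$ and $I_{1,2,3}$. We proved a lower bound on the radius of convergence of the velocity expansion and showed that it is attained near threshold. At large $p_T$, we recovered the unpolarized octet results of Ref. [14] and added the polarization parameters and the color-singlet channels.

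Our results are of leading order in $\alpha_s$. They do not include operators with explicit gauge fields or spin-flip transitions, which a complete treatment beyond $\mathcal O(v^2)$ also requires. We have not convoluted the finite-$p_T$ formulas with parton densities. They are short enough to be used directly in global fits of the LDMEs.

## Appendix: Analytic results

With $\nu_1=\nu_0-\beta^2/3$, $\nu_2=\beta^2/12-\mu^2\nu_0/4$, and $d=1-\boldsymbol\beta\cdot\mathbf n$, Eq. (25) gives

$$
\begin{aligned}
\langle\beta^a/d\rangle&=\ell_1n^a,\qquad\langle\beta^a\beta^b/d\rangle=\ell_2n^an^b+\nu_0\delta^{ab},\\
\langle\beta^a\beta^b\beta^c/d\rangle&=\ell_3n^an^bn^c+\nu_1(n^a\delta^{bc}+2\text{ perm.}),\\
\langle\beta^a\beta^b\beta^c\beta^e/d\rangle&=\ell_4n^an^bn^cn^e+(\nu_1-\nu_2)(n^an^b\delta^{ce}+5\text{ perm.})+\nu_2(\delta^{ab}\delta^{ce}+2\text{ perm.}).
\end{aligned}\tag{A1}
$$

For $\bar d$, replace $\mathbf n$ by $-\mathbf n$. Next, define

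$$
U_j=\frac{I_j-\ell_0}{c_j^2},\qquad Z_j=\beta^2I_j-U_j,\qquad W_j=\frac{Z_j-\nu_0}{c_j^2}.
$$

Suppressing the label $j$, Eq. (26) gives

$$
\begin{gathered}
\langle\!\langle X\rangle\!\rangle=cU,\quad\langle\!\langle X^2\rangle\!\rangle=U-\ell_1,\quad\langle\!\langle Y^2\rangle\!\rangle=\ell_1,\quad\langle\!\langle\beta_y^2\rangle\!\rangle=Z,\\
\langle\!\langle X\beta_y^2\rangle\!\rangle=cW,\quad\langle\!\langle XY^2\rangle\!\rangle=c\ell_2,\quad\langle\!\langle X^3\rangle\!\rangle=c(\beta^2U-W-\ell_2),\\
\langle\!\langle Y^2\beta_y^2\rangle\!\rangle=\nu_1,\quad\langle\!\langle X^2\beta_y^2\rangle\!\rangle=W-\nu_1,\quad\langle\!\langle X^2Y^2\rangle\!\rangle=\nu_1+c^2\ell_3,\\
\langle\!\langle Y^4\rangle\!\rangle=3\nu_1+(1-c^2)\ell_3,\quad\langle\!\langle\beta_y^4\rangle\!\rangle=\beta^2Z-W,\quad\langle\!\langle X^4\rangle\!\rangle=\beta^2(U-\ell_1)-W-c^2\ell_3.
\end{gathered}\tag{A2}
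$$

We denote the rank-two average by $\mathsf T_j=(U_j-\ell_1)\hat{\mathbf X}\hat{\mathbf X}+\ell_1\hat{\mathbf Y}\hat{\mathbf Y}+Z_j\hat{\mathbf y}\hat{\mathbf y}$.

For three bosons, $\mathcal A_1$, $\mathcal A_2$, and $\mathcal A_3$ denote the partial-wave amplitudes of the orderings $(312)$, $(123)$, and $(231)$, and $\mathcal A_\Sigma$ is their sum. The helicity sum is twice the real part of the sum over $(+++)$ and the three cyclic relabelings of $(++-)$, all referred to common axes. Below, $|\mathcal A|^2$ stands for $\mathcal A^a\mathcal A^{b*}$.

We write out the ${}^3S_1$ amplitudes of all subprocesses, and the ${}^1S_0$ and ${}^3P_J$ amplitudes of those with light quarks. The three-boson ${}^1S_0$ and ${}^3P_J$ amplitudes follow by inserting Eqs. (A1) and (A2) into Eqs. (15) and (19). The $D$ waves require continuing Eqs. (25) and (26) to higher rank.

### A. Photoproduction

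$g+\gamma\to c\bar c(n)+g$:

Replace $g^6$ by $g^4e^2e_c^2$ in Eq. (3), and let $i$ be the label of the photon. The color sums are

| $n$ | Color sum |
|---|---|
| ${}^3S_1^{[1]}$ | $\frac83\lvert\mathcal A_\Sigma\rvert^2$ |
| ${}^3S_1^{[8]}$, $S$–$D$ mixing | $\frac{20}3\lvert\mathcal A_\Sigma\rvert^2$ |
| ${}^1S_0^{[8]}$, ${}^3P_J^{[8]}$ | $12\lvert\mathcal A_\Sigma-2\mathcal A_i\rvert^2$ |

For ${}^3S_1$ with helicities $(++-)$, and with $\mathbf h=(\mathbf n_1-\mathbf n_2)/2$,

$$
\begin{aligned}
\boldsymbol{\mathcal A}_\Sigma&=\eta\,\mathbf b-\mu x_3b_0\,\bar{\mathbf e}_3-\kappa\,\mathbf t,\\
b_0&=\frac{\mu^2(x_1I_1+x_2I_2-x_3I_3)-2x_3Z_3}{x_1x_2x_3},\\
\mathbf b&=\frac{[\mu^2(x_1\mathsf T_1+x_2\mathsf T_2)+\omega x_3\mathsf T_3]\,\bar{\mathbf e}_3}{x_1x_2x_3}
-\frac{2\Delta W_3(\mathbf h+ih_x\hat{\mathbf y})}{y_3x_1x_2}
-\frac{\ell_2(n_1^x\mathbf n_1+n_2^x\mathbf n_2)+2\nu_0\bar{\mathbf e}_3}{y_3},\\
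\mathbf t&=\left(\frac{\omega U_3}{x_1x_2}-\frac{2\ell_1}{y_3}\right)\mathbf h-\frac{2i\Delta Z_3\hat{\mathbf y}}{y_3x_1x_2}
+\nu_0\left(\frac{\mathbf e_1}{\tau_1x_1}-\frac{\mathbf e_2}{\tau_2x_2}\right).
\end{aligned}\tag{A3}
$$

Here $b_0=\langle\sum\Phi\rangle$, $\mathbf b=\langle\boldsymbol\beta w\sum\Phi\rangle$, and $\mathbf t=\langle\boldsymbol\beta\Phi(132)\rangle$. For ${}^3S_1$ with helicities $(+++)$ and $(ijl)$ cyclic,

$$
\boldsymbol{\mathcal A}_j=\mu^2\left[\frac{iZ_j\hat{\mathbf y}}{x_ix_l}+\left(\frac{\Delta U_j}{y_jx_ix_l}-\frac{\ell_1}\Delta\right)\frac{\mathbf n_i-\mathbf n_l}2\right].\tag{A4}
$$

$q(\bar q)+\gamma\to c\bar c(n)+q(\bar q)$:

The averages of Eq. (24) are, with $\sigma=y_3(1-\zeta)$,

$$
\begin{aligned}
\boldsymbol{\mathcal A}({}^3S_1)&=\frac\mu{\sqrt{y_1y_2}}\left\{(C_0+\zeta C_-)\frac{2+\mu}3x_2\bar{\mathbf e}_2-C_-\frac\kappa{y_3}\left[\mu y_2\ell_1\hat{\mathbf z}-\frac{\nu_1(\sigma\hat{\mathbf z}+\kappa\mathbf e_3)}{1+\mu}\right]\right\},\\
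\mathcal A({}^1S_0)&=-C_+\frac{\mu^2\kappa y_2\ell_0}{y_3\sqrt{y_1y_2}},\\
\langle\beta^cM^a\rangle&=-\frac{C_+\mu\kappa}{y_3\sqrt{y_1y_2}}\Big\{\nu_0x_2e_3^c\bar e_2^a+\mu y_2(\nu_0\delta^{ca}+\ell_2\hat z^c\hat z^a)
-\frac{\nu_2}{1+\mu}\left[x_2(e_3^c\bar e_2^a+\bar e_2^ce_3^a)+\sigma\delta^{ca}\right]\\
&\qquad\qquad\qquad-\frac{\nu_1-\nu_2}{1+\mu}\left[\kappa(e_3^c\hat z^a+\hat z^ce_3^a)+\sigma\hat z^c\hat z^a\right]\Big\}.
\end{aligned}\tag{A5}
$$

The helicity sum is twice the real part of the square of these amplitudes plus its image under $1\leftrightarrow2$. For a photon, replace $g^6$ by $g^4e^2$ and $(C_+,C_0,C_-)$ by $(e_c,e_q,0)\,t^a\otimes T^a$. The color tensor $t^a\otimes T^a$ has squared norm 2.

### B. Hadroproduction

$g+g\to c\bar c(n)+g$:

| $n$ | Color sum |
|---|---|
| ${}^3S_1^{[1]}$ | $\frac{10}9\lvert\mathcal A_\Sigma\rvert^2$ |
| ${}^3S_1^{[8]}$, $S$–$D$ mixing | $18\sum_j\lvert\mathcal A_j\rvert^2-\frac83\lvert\mathcal A_\Sigma\rvert^2$ |
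| ${}^3P_J^{[1]}$ | $2\lvert\mathcal A_\Sigma\rvert^2$ |
| ${}^1S_0^{[8]}$, ${}^3P_J^{[8]}$ | $10\sum_j\lvert\mathcal A_j\rvert^2$ |

These follow from the scalar products of $T^aT^bT^c$ with itself, an adjacent transposition, a cyclic permutation, and its reverse, which are $64/9$, $-8/9$, $1/9$, and $10/9$.

Equations (A3) and (A4) apply unchanged. The ${}^3S_1^{[8]}$ channel also needs the individual $(++-)$ orderings:

$$
\begin{aligned}
\boldsymbol{\mathcal A}_2={}&\frac{\mu^2(\eta\mathsf T_2-\mu x_3I_2)\,\bar{\mathbf e}_3}{x_1x_3}+\frac{\mu x_3}{x_1}\bar{\mathbf e}_3
+\frac{\beta^2}{3x_1}\left[(y_3-\eta)\bar{\mathbf e}_3+\frac{y_3\tau_2}{x_3}\mathbf n_1\right]\\
&-\frac{\nu_1}{x_1^2}\left[\left(\eta\kappa+\frac{2y_3\tau_2}{x_3}\right)\mathbf n_1+(\eta-y_3)(1-\zeta)\mathbf e_1\right].
\end{aligned}\tag{A6}
$$

The amplitude $\boldsymbol{\mathcal A}_1$ follows by $1\leftrightarrow2$, and $\boldsymbol{\mathcal A}_3=\boldsymbol{\mathcal A}_\Sigma-\boldsymbol{\mathcal A}_1-\boldsymbol{\mathcal A}_2$.

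$q(\bar q)+g\to c\bar c(n)+q(\bar q)$ and $\bar q+q\to c\bar c(n)+g$:

Equation (A5) applies, with $y_3P^2$ equal to the invariant $(k_1+k_2)^2$ of the light-quark line. The tensors $C_0$ and $C_-$ are orthogonal pure octets, with squared norms $7/6$ and $3/2$. The singlet and octet parts of $C_+$ have squared norms $1/3$ and $5/6$. The $C_+$ terms have the opposite charge parity to the others and do not interfere with them.
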